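\documentclass[11pt,a4paper]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{stmaryrd}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,d}
\newcommand{\bracket}[1]{\llbracket #1\rrbracket}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

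\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[White's cone for every modulus]{White's cone has an area-minimising analogue for every modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q05, 53A10, 49Q15}
\keywords{area-minimising cone, flat chains modulo $p$, boundary singularity, Lawson surface, subcalibration}

\begin{document}

\begin{abstract}
For every integer $p\geq2$, we show that the cone $\{z^p\overline w\in\R_{\geq0}\}\subset\C^2$, whose boundary modulo $p$ is a plane, is mass-minimising with coefficients in $\Z_p$. The case $p=2$ is White's conjecture, recently proved by Guaraco and Parise. More generally, the cone $\{z^p\overline w^m\in\R_{\geq0}\}$ minimises modulo $p$ whenever $m$ and $p$ are coprime and $p\geq3m$. In all these cases, including White's, we prove a scale-invariant stability inequality with the optimal exponent. For $p\geq3$ the proof rests on one explicit vector field, which after a rescaling serves all moduli. We also show that the complex analogue of White's cone, a five-dimensional cone in $\R^7$, minimises with integer coefficients and has an isolated singularity on a flat boundary of multiplicity one.
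\end{abstract}

\maketitle

\section{Introduction}

Mass-minimising hypersurfaces with integer coefficients are regular along a smooth boundary of multiplicity one, by the theorem of Hardt and Simon \cite{HS}. White observed that this fails modulo two in $\R^4$. He conjectured that the cone over Lawson's minimal M\"obius band,
\[
 C_{1,2}=\{(z,w)\in\C^2:z^2\overline w\in\R_{\geq0}\},
\]
is a minimising model for the failure \cite[Conjecture~10.5]{White}. Guaraco and Parise \cite{GP} proved the conjecture. They noticed that the cylinders $\{|w|=\mathrm{const}\}$ cut the cone in one-sided helicoids, which minimise modulo two by a theorem of Ros \cite{Ros}.

The M\"obius band is one member of a family. For coprime positive integers $m$ and $p$, the link of
\[
 C_{m,p}=\{(z,w)\in\C^2:z^p\overline w^m\in\R_{\geq0}\}
\]
is a piece of Lawson's ruled minimal surface $\tau_{m,p}\subset\Sph^3$; see \cite{Lawson} and, for $m=1$ and $p$ even, \cite[Section~2]{BK}. The cone $C_{1,p}$ has one sheet ending on the plane $\{w=0\}$ and $p$ sheets meeting at equal angles along $\{z=0\}$. Its boundary modulo $p$ is therefore a single plane, and White's conjecture has a counterpart for each modulus.

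\begin{question}\label{q:main}
Is $C_{1,p}$ mass-minimising modulo $p$ for every $p\geq2$?
\end{question}

Theorem~\ref{thm:main} shows that the answer is yes. It also treats boundary multiplicities $m\leq p/3$, and it bounds from below the amount by which a competitor's mass exceeds that of the cone. This bound strengthens the theorem of \cite{GP} already for $p=2$.

Ros's theorem relies on a classification of smooth stable surfaces. For $p\geq3$, minimisers modulo $p$ have junctions \cite{Taylor,DHMSS}, so that classification does not apply to them, and we argue differently. Our method combines the paired calibrations of Lawlor and Morgan \cite{LM}, in the covering-space form due to Brakke \cite{Brakke}, with the subcalibrations of De~Philippis and Paolini \cite{DP}. See also Morgan's calibrations modulo $\nu$ \cite{MorganCal}. The idea of extracting a stability inequality from a strict subcalibration is due to De~Philippis and Maggi \cite{DM}. The main new ingredient here is the vector field.

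\section{Organisation and main results}

Let $\mathbf C_R$ be the chain modulo $p$ carried by $C_{m,p}\cap B_R$. If $T$ is a compactly supported chain with the same boundary, then $T-\mathbf C_R$ bounds a unique compactly supported $4$-chain. We denote by $E_T$ the set where the multiplicity of this $4$-chain is nonzero. It is the region enclosed between the competitor and the cone. Theorem~\ref{thm:main} states that, if $p\geq3m$ or $(m,p)=(1,2)$, then
\[
 \M(T)-\M(\mathbf C_R)\geq c\int_{E_T}\frac{\dist(x,C_{m,p})}{|x|^2}\dd x,
\]
with $c>0$ independent of $R$ and $T$. The hypothesis includes $m=1$ and every $p\geq2$. It follows that the cone is the only minimiser, and that the mass deficit controls the square of the enclosed volume at every scale (Corollary~\ref{cor:quadratic}).

The proof regards the cone as the jump set of a branch of the multivalued phase
\[
 \theta=\arg z-\frac mp\arg w.
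\]
Every competitor is the jump set of another branch. We construct a vector field $X(x,\theta)$ of length at most one which is the unit normal of the cone at $\theta=0$, and whose divergence is a positive multiple of $\sin\theta$. The divergence theorem compares the two branches, provided that the values of $X$ on the $p$ determinations of the phase add up to zero. Our field involves only the frequencies $1$ and $2$ in $\theta$, so this cancellation holds for every $p\geq3$. For $p=2$ we use a simpler field whose divergence has an error term, and we absorb the error using the slice comparison of \cite{GP}.

Some bound on the boundary multiplicity is necessary: the cone is unstable when $p/m<8/5$ (Proposition~\ref{prop:unstable}). We do not decide the remaining cases, $8/5\leq p/m<3$ with $m\geq2$. Nor do we classify the minimising boundary cones. For $p=2$, further candidate links have been constructed by Bernstein and Ketover \cite{BK}.

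Our second result, Theorem~\ref{thm:integer}, concerns integer coefficients, for which \cite{HS} forces us to leave codimension one. Replacing real lines in $\R^2$ by complex lines in $\C^2$ in White's construction gives a five-dimensional cone in $\R^7$ whose link is $\C\mathrm P^2$ with a ball removed. We show that it minimises mass over $\Z$ and over every $\Z_p$.

Section~\ref{sec:cone} introduces the cones and describes competitors in terms of the phase. Section~\ref{sec:field} proves the comparison lemma and constructs the field. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:integer} that of Theorem~\ref{thm:integer}. Appendix~\ref{app:profile} verifies the one-variable inequalities used in the construction, and Appendix~\ref{app:unstable} proves the instability statement.

\section{The Lawson surfaces and their cones}\label{sec:cone}

Throughout, $m\geq1$ and $p\geq2$ are coprime integers, and
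\[
 a=\frac mp,\qquad \omega=\frac{2\pi}p,\qquad C=C_{m,p},\qquad
 P=\{w=0\},\qquad P^\perp=\{z=0\}.
\]
We write $x=(z,w)=(\rho e^{i\alpha},\sigma e^{i\beta})$ and $r=|x|$. On $\Omega=\R^4\setminus(P\cup P^\perp)$ these coordinates give an orthonormal frame $e_\rho,e_\alpha,e_\sigma,e_\beta$. The cone is the image of
\[
 F(\rho,\sigma,t)=(\rho e^{imt},\sigma e^{ipt}),
 \qquad \rho,\sigma\geq0,\quad t\in\R/2\pi\Z.
\]
Since $m$ and $p$ are coprime, $F$ is an embedding on $\{\rho,\sigma>0\}$. The face $\sigma=0$ covers $P$ with degree $m$, and the face $\rho=0$ covers $P^\perp$ with degree $p$. With a suitable orientation of $P$, the chain $\mathbf C$ modulo $p$ parametrised by $F$ therefore satisfies
\[
 \partial\mathbf C=m\bracket P,\qquad \|\mathbf C\|=\mathcal H^3\mres C.
\]
We set $\mathbf C_R=\mathbf C\mres B_R$. When $m=1$, the map $(z,\sigma)\mapsto(z,\sigma z^p/|z|^p)$ shows that $C$ is a smooth hypersurface with boundary near each point of $P\setminus\{0\}$.

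Define the \emph{phase} $\vartheta:\Omega\to[0,\omega)$ by
\[
 e^{ip\vartheta}=\frac{z^p\overline w^m}{|z^p\overline w^m|}.
\]
Locally, $\vartheta\equiv\alpha-a\beta$ modulo $\omega$. The gradient of $\alpha-a\beta$ is $qn$, where
\[
 q=\Bigl(\frac1{\rho^2}+\frac{a^2}{\sigma^2}\Bigr)^{1/2},
 \qquad
 n=\frac1q\Bigl(\frac{e_\alpha}\rho-\frac{ae_\beta}\sigma\Bigr).
\]
Thus $\vartheta$ is smooth off $C$, the field $n$ is a unit normal along $C\cap\Omega$, and $\vartheta$ drops from $\omega$ to $0$ when $C$ is crossed in the direction $n$. The function $q$ is constant along the integral curves of $n$. Following such a curve until it meets $C$ gives
\begin{equation}\label{eq:distance}
 \dist(x,C)\leq\frac{\vartheta_*}q\leq\frac\pi2\,\frac{\sin\vartheta_*}q,
 \qquad \vartheta_*:=\min\{\vartheta,\omega-\vartheta\}\leq\frac\pi2.
\end{equation}

\subsection{Flat chains modulo \texorpdfstring{$p$}{p}}\label{subsec:chains}

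We refer to \cite{Fleming} and \cite[4.2.26]{Federer} for flat chains with coefficients in $\Z_p$. The norm $|\mu|$ of $\mu\in\Z_p$ is the least absolute value of an integer representing it, and the mass of a rectifiable chain is the integral of the norm of its multiplicity. A \emph{competitor} for $\mathbf C_R$ is a compactly supported rectifiable $3$-chain $T$ modulo $p$, of finite mass, with $\partial T=\partial\mathbf C_R$. Its support need not lie in $\overline{B_R}$.

The cycle $T-\mathbf C_R$ bounds a compactly supported $4$-chain, for instance its cone. This chain is unique by the constancy theorem. It is given by a measurable function $f:\R^4\to\Z_p$, whose values we represent by $0,\dots,p-1$. We put
\[
 E_T=\{f\neq0\}.
\]
The level sets of $f$ have finite perimeter. Indeed, $f$ is an $L^1$ limit of polyhedral $4$-chains with uniformly bounded boundary mass, and this mass bounds the perimeters of their level sets. Hence $T-\mathbf C_R$ is carried by the jump set of $f$, and its multiplicity is the jump of $f$ modulo $p$, up to one overall sign. Replacing $f$ by $-f$ if necessary, which does not change $E_T$, we obtain the following description. The function
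\begin{equation}\label{eq:competitor-phase}
 \vartheta_T:=\vartheta+\omega f:\Omega\to\R/2\pi\Z
\end{equation}
is a branch of $\alpha-a\beta$ modulo $\omega$, and it jumps by $\pm\mu\omega$ exactly where the chain $T+(\mathbf C-\mathbf C_R)$ has multiplicity $\mu$.

The planes $P$ and $P^\perp$ are $\mathcal H^3$-null, so they carry no mass. They can also be ignored when the divergence theorem is applied to a bounded field. This is because a cutoff function vanishing within distance $\varepsilon$ of them, and equal to one beyond distance $2\varepsilon$, can be chosen with gradient of $L^1$ norm $O(\varepsilon)$ on bounded sets.

\section{The phase-dependent subcalibration}\label{sec:field}

Consider vector fields on $\Omega$ depending on a parameter $\theta\in\R/2\pi\Z$, of the form
\[
 X(x,\theta)=Ue_\rho+Ve_\sigma+Nn,
\]
where $U,V,N$ are trigonometric polynomials in $\theta$ whose coefficients are functions of $\rho/\sigma$. We write
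\begin{equation}\label{eq:divergence}
 \Div X:=\frac{(\rho U)_\rho}\rho+\frac{(\sigma V)_\sigma}\sigma+qN_\theta.
\end{equation}
Since $n$ is divergence-free, this is the Euclidean divergence of the field obtained by substituting $\theta=\alpha-a\beta+\mathrm{const}$. We call $X$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $|X|\leq1$ and $X(x,0)=n$.
\item[(A2)] $\sum_{j=0}^{p-1}X(x,\theta+j\omega)=0$. Equivalently, no frequency of $X$ is divisible by $p$.
\item[(A3)] The coefficients are smooth, except possibly along one hypersurface $\Gamma=\{\rho/\sigma=\mathrm{const}\}$. They are smooth up to $\Gamma$ from each side, and the component of $X$ normal to $\Gamma$ is continuous.
\item[(A4)] $r\Div X$ is bounded on $\Omega\setminus\Gamma$.
\end{enumerate}
On $\Gamma$ we define $X$ by its limit from one fixed side.

\begin{lemma}\label{lem:comparison}
Let $X$ be admissible, and put $\Lambda(x)=\max_j|X(x,\vartheta(x)+j\omega)|\leq1$. Then every competitor $T$ for $\mathbf C_R$ satisfies
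\[
 \int\Lambda\dd\|T\|-\M(\mathbf C_R)\geq\int_{E_T}S\dd x,
 \qquad
 S(x):=\sum_{j=0}^{f(x)-1}\Div X\bigl(x,\vartheta(x)+j\omega\bigr).
\]
\end{lemma}

\begin{proof}
Set $\Xi(x,\theta)=-\frac1p\sum_{j=0}^{p-1}jX(x,\theta+j\omega)$. This field is bounded and $2\pi$-periodic in $\theta$, and (A2) gives
\begin{equation}\label{eq:difference}
 \Xi(x,\theta)-\Xi(x,\theta+\omega)=X(x,\theta).
\end{equation}
Let $v_C(x)=\Xi(x,\vartheta(x))$ and $v_T(x)=\Xi(x,\vartheta_T(x))$. Locally in $\Omega$, each is a finite sum of piecewise smooth fields multiplied by characteristic functions of sets of finite perimeter. Their distributional divergences are therefore measures, each consisting of an absolutely continuous part and a jump part. The discontinuity of $\Xi$ along $\Gamma$ adds nothing to the jump part, because only the normal component enters.

By \eqref{eq:competitor-phase} and \eqref{eq:difference}, the absolutely continuous part of $\Div(v_T-v_C)$ is $-S\dd x$, where $S=0$ off $E_T$. The jump part of $\Div v_C$ is carried by $C$ and has density
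\[
 \bigl(\Xi(x,0)-\Xi(x,\omega)\bigr)\cdot n=X(x,0)\cdot n=1.
\]
Where $\vartheta_T$ jumps by $\pm\mu\omega$, applying \eqref{eq:difference} $|\mu|$ times shows that the jump of $v_T$ has length at most $|\mu|\Lambda$. The jump part of $\Div v_T$ is thus at most
\[
 \Lambda\|T+(\mathbf C-\mathbf C_R)\|
 \leq\Lambda\|T\|+\|\mathbf C\|-\|\mathbf C_R\|.
\]
Altogether, as measures on $\Omega$,
\[
 \Div(v_T-v_C)\leq-S\dd x+\Lambda\|T\|-\|\mathbf C_R\|.
\]
The field $v_T-v_C$ is bounded and vanishes outside a ball. The right-hand side is a finite measure by (A4). Testing with the cutoff functions of Section~\ref{subsec:chains} and letting $\varepsilon\downarrow0$, we find that its total integral is nonnegative.
\end{proof}

We now construct the field, first for $a=1/3$. Write $\rho=r\sin s$ and $\sigma=r\cos s$, and let $e_r,e_s$ be the corresponding unit vectors. Then $q=q_0(s)/r$, where
\[
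 q_0(s)^2=\frac1{\sin^2s}+\frac1{9\cos^2s}.
\]
For functions $A$ and $b$ of $s$,
\begin{equation}\label{eq:polar-divergence}
 r\Div(Ae_r+be_s)=3A+\mathcal Lb,
 \qquad \mathcal Lb:=b'+(\cot s-\tan s)b.
\end{equation}
The next lemma is proved by explicit formulae in Appendix~\ref{app:profile}.

\begin{lemma}\label{lem:profile}
Let $s_0=\arctan3$. There are bounded functions $A,b,\eta$ on $(0,\pi/2)$, smooth on each side of $s_0$ up to $s_0$, with the following properties.
\begin{enumerate}
\item[(i)] The function $b$ is continuous.
\item[(ii)] The function $D:=3A+\mathcal Lb-(1+3\eta)q_0$ is bounded, and $q_0D\geq1/896$.
\item[(iii)] For $s\leq s_0$,
\[
 q_0A=\frac32,\qquad A^2+b^2=1+3\eta-\frac\eta{48},\qquad
 0\leq\eta\leq\frac17,\qquad \eta q_0^2\leq\frac9{28}.
\]
\item[(iv)] For $s>s_0$, we have $\eta=0$ and $A^2+b^2\leq1$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:field}
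If $p\geq3m$, there is an admissible field $X$ such that
\[
 \Div X=d(x)\sin\theta,\qquad d\geq\frac{9a^2}{896\,q\,r^2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The field for $a=1/3$.}
With the functions of Lemma~\ref{lem:profile}, set
\begin{equation}\label{eq:field}
 X=\sin\theta\Bigl[\Bigl(A-\frac43\eta q_0(1-\cos\theta)\Bigr)e_r+be_s\Bigr]
 +\bigl[(1-\eta)\cos\theta+\eta\cos2\theta\bigr]n.
\end{equation}
Only the frequencies $1$ and $2$ occur, and $X(x,0)=n$. The component normal to $\Gamma=\{s=s_0\}$ is $b\sin\theta$, which is continuous. By \eqref{eq:divergence} and \eqref{eq:polar-divergence},
\begin{align*}
 r\Div X&=\sin\theta\bigl[3A+\mathcal Lb-4\eta q_0(1-\cos\theta)
 -q_0(1-\eta+4\eta\cos\theta)\bigr]\\
 &=D\sin\theta.
\end{align*}
This gives (A4) and $d=D/r\geq1/(896\,q\,r^2)$.

\smallskip\noindent
\emph{Step 2. The field has length at most one.}
For $s>s_0$ this is immediate from (iv). Let $s\leq s_0$ and put $y=\cos\theta$. The coefficient of $n$ is $y-\eta(1-y)(1+2y)$, so (iii) gives
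\begin{align*}
 |X|^2={}&(1-y^2)\Bigl[1+3\eta-\frac\eta{48}-4\eta(1-y)
 +\frac{16}9\eta^2q_0^2(1-y)^2\Bigr]\\
 &+\bigl[y-\eta(1-y)(1+2y)\bigr]^2.
\end{align*}
Expanding, and using $2y(1+2y)-(1+y)(4y-1)=1-y$, we obtain
\[
 1-|X|^2=\frac\eta{48}(1-y^2)
 -\eta(1-y)^2\Bigl[\eta(1+2y)^2+\frac{16}9\eta q_0^2(1-y^2)-1\Bigr].
\]
By the upper bounds in (iii), the last bracket is at most
\[
 \frac{(1+2y)^2+4(1-y^2)-7}7=\frac{4y-2}7.
\]
Therefore
\[
 1-|X|^2\geq\frac{\eta(1-y)}{336}\,(192y^2-281y+103)\geq0,
\]
since the quadratic has discriminant $-143$.

\smallskip\noindent
\emph{Step 3. Rescaling to $a\leq1/3$.}
Write the field \eqref{eq:field} as $\widehat Ue_\rho+\widehat Ve_\sigma+\widehat Nn$, and let $\widehat q,\widehat d$ denote the functions $q,d$ for $a=1/3$. For general $a\leq1/3$, put $\lambda=3a$ and
\[
 (U,V,N)(\rho,\sigma,\theta)
 =(\widehat U,\lambda\widehat V,\widehat N)(\lambda\rho,\sigma,\theta).
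\]
Let $X=Ue_\rho+Ve_\sigma+Nn$, where $n$ now corresponds to the given $a$. Condition (A1) holds because $\lambda\leq1$. Condition (A2) holds because $p\geq3$ divides neither $1$ nor $2$. The component normal to $\{\lambda\rho=3\sigma\}$ is a constant multiple of $\lambda U-3V=\lambda(\widehat U-3\widehat V)$, which is continuous. Finally, $q(\rho,\sigma)=\lambda\widehat q(\lambda\rho,\sigma)$, so \eqref{eq:divergence} gives $\Div X=d\sin\theta$ with
\[
 d(\rho,\sigma)=\lambda\widehat d(\lambda\rho,\sigma)
 \geq\frac{\lambda^2}{896\,q\,(\lambda^2\rho^2+\sigma^2)}
 \geq\frac{9a^2}{896\,q\,r^2}.
\]
The first equality also shows that $rd$ is bounded.
\end{proof}

\section{Mass-minimisation of the cones}\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $m$ and $p$ be coprime positive integers with $p\geq3m$ or $(m,p)=(1,2)$. There is $c=c(m,p)>0$ such that, for every $R>0$ and every competitor $T$ for $\mathbf C_R$,
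\begin{equation}\label{eq:main}
 \M(T)-\M(\mathbf C_R)\geq c\int_{E_T}\frac{\dist(x,C_{m,p})}{|x|^2}\dd x.
\end{equation}
When $p\geq3m$, one may take $c=m^2/(160p^2)$. In particular, $C_{1,p}$ is locally mass-minimising modulo $p$ for every $p\geq2$.
\end{theorem}

\begin{proof}[Proof for $p\geq3m$]
Apply Lemma~\ref{lem:comparison} to the field of Proposition~\ref{prop:field}. On $E_T$ we have $1\leq f\leq p-1$ and
\[
 \frac Sd=\sum_{j=0}^{f-1}\sin(\vartheta+j\omega)
 =\frac{\cos(\vartheta-\omega/2)-\cos(\vartheta+f\omega-\omega/2)}{2\sin(\omega/2)}.
\]
The argument of the second cosine lies in $(0,2\pi)$, where the cosine first decreases and then increases. The sum is therefore smallest for $f=1$ or $f=p-1$, where it equals $\sin\vartheta$ and $\sin(\omega-\vartheta)$ respectively. Both are at least $\sin\vartheta_*$, because $\omega\leq\pi$. By \eqref{eq:distance},
\[
 S\geq\frac{9a^2}{896}\,\frac{\sin\vartheta_*}{q\,r^2}
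 \geq\frac{9a^2}{448\pi}\,\frac{\dist(x,C)}{r^2}
 \geq\frac{a^2}{160}\,\frac{\dist(x,C)}{r^2}.
\]
Since $\Lambda\leq1$, this proves \eqref{eq:main}.
\end{proof}

The frequency $2$ is not allowed when $p=2$. In that case we use the following inequality, which Guaraco and Parise deduce from \cite[Theorem~13]{Ros}; see \cite[Lemmas~4.2--4.3 and the proof of Theorem~5.1]{GP}. For $(m,p)=(1,2)$, the slices of any competitor by the function $|w|$ satisfy
\begin{equation}\label{eq:GP}
 \int_0^\infty\M(\langle T,|w|,t\rangle)\dd t\geq\M(\mathbf C_R).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $(m,p)=(1,2)$]
Here $\vartheta\in[0,\pi)$. The function $g=\rho\sin\vartheta/r$ is nonnegative and locally Lipschitz on $\Omega$, and it vanishes on $C$. Set
\[
 \delta=\M(T)-\M(\mathbf C_R),\qquad I=\int g^2\dd\|T\|<\infty.
\]

\smallskip\noindent
\emph{Step 1. The deficit controls a weighted volume.}
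Let $\nu$ be a unit normal to $T$, and let $\nu_\sigma=\nu\cdot e_\sigma$. By the coarea formula, the left-hand side of \eqref{eq:GP} is $\int(1-\nu_\sigma^2)^{1/2}\dd\|T\|$. Hence
\[
 \int\nu_\sigma^2\dd\|T\|\leq2\delta.
\]
Consider the field $Z=\frac{g\sigma}{r+\rho}e_\sigma$. It satisfies $|Z|\leq g$ and
\[
 \Div Z=\frac{\sin\vartheta}\sigma\,\partial_\sigma\Bigl(\rho-\frac{\rho^2}r\Bigr)
 =\frac{\rho g}{r^2}.
\]
Up to a null set, the reduced boundary of $E_T$ lies in the union of $C$, where $Z=0$, and the set carrying $T$. The divergence theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:error-control}
 \int_{E_T}\frac{\rho g}{r^2}\dd x\leq\int g|\nu_\sigma|\dd\|T\|\leq\sqrt{2\delta I}.
\end{equation}

\smallskip\noindent
\emph{Step 2. A subcalibration with an error term.}
Put $\tau=\rho^2/\sigma^2$ and
\begin{align*}
 X_1&=\Bigl(1-\frac54\tau\sin^2\theta\Bigr)(\sin\theta\,e_\rho+\cos\theta\,n)
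 +\tau\sin\theta\,e_\rho,\\
 X_2&=\frac12\sin\theta\,e_\sigma+\cos\theta\,n.
\end{align*}
Both fields have only odd frequencies and equal $n$ at $\theta=0$. As $\tau\to0$ we have $\rho q=1+\tau/8+O(\tau^2)$. Using \eqref{eq:divergence}, we find, uniformly in $\theta$,
\[
 |X_1|^2=1-\Bigl(\frac\tau2+O(\tau^2)\Bigr)\sin^2\theta,
 \qquad
 \Div X_1=\Bigl(\frac{3\tau}8+O(\tau^2)\Bigr)\frac{\sin\theta}\rho.
\]
Fix a small $\tau_0>0$ such that both expressions in parentheses are at least $\tau/4$ for $\tau\leq\tau_0$. For the second field,
\[
 |X_2|^2=1-\frac34\sin^2\theta,\qquad
 |\Div X_2|=\Bigl(q-\frac1{2\sigma}\Bigr)|\sin\theta|\leq\frac{|\sin\theta|}\rho.
\]
Let $X=\chi(\tau)X_1+(1-\chi(\tau))X_2$, where $\chi$ is smooth, $0\leq\chi\leq1$, $\chi=1$ for $\tau\leq\tau_0/2$, and $\chi=0$ for $\tau\geq\tau_0$. The gradient of $\chi(\tau)$ is orthogonal to $n$, so its contribution to the divergence also contains a factor $\sin\theta$. Thus $r|\Div X|$ is bounded by a constant times $|\sin\theta|$, and $X$ is admissible.

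We have $\tau\geq\rho^2/r^2$ everywhere, and $\rho/r$ is bounded below where $\tau\geq\tau_0/2$. Consequently, for an absolute constant $K$,
\[
 \Lambda\leq1-\frac{g^2}8,\qquad
 \Div X(x,\vartheta(x))\geq\frac g{4r}-K\frac{\rho g}{r^2}.
\]

\smallskip\noindent
\emph{Step 3. Absorbing the error.}
On $E_T$ we have $f=1$. Lemma~\ref{lem:comparison} and \eqref{eq:error-control} yield
\[
 \frac14\int_{E_T}\frac gr\dd x
 \leq\delta-\frac I8+K\sqrt{2\delta I}\leq(1+4K^2)\delta.
\]
Finally, $q\geq1/\rho$ and $\sin\vartheta_*=\sin\vartheta$, so \eqref{eq:distance} gives $\dist(x,C)\leq\frac\pi2rg$. This proves \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:quadratic}
Under the hypotheses of Theorem~\ref{thm:main}, there is $c'=c'(m,p)>0$ such that every competitor satisfies
\[
 \frac{\M(T)-\M(\mathbf C_R)}{t^3}
 \geq c'\Bigl(\frac{|E_T\cap B_t|}{t^4}\Bigr)^2
 \qquad\text{for every }t>0.
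\]
In particular, $\mathbf C_R$ is the unique minimiser with its boundary. The exponent $2$ cannot be lowered.
\end{corollary}

\begin{proof}
The set $C\cap B_2$ is contained in a Lipschitz image of a three-dimensional cube. By scaling, there is $L=L(m,p)$ such that
\[
 |\{x\in B_t:\dist(x,C)<\varepsilon\}|\leq L\varepsilon t^3
 \qquad\text{for all }\varepsilon,t>0.
\]
Let $v=|E_T\cap B_t|$ and $\varepsilon=v/(2Lt^3)$. At least half of $E_T\cap B_t$ lies at distance at least $\varepsilon$ from $C$. The integral in \eqref{eq:main} is therefore at least $v^2/(4Lt^5)$, as required. If $\M(T)=\M(\mathbf C_R)$, then $f=0$ almost everywhere and $T=\mathbf C_R$.

For the last assertion, replace a small regular patch of $C\cap B_R$ by the normal graph of $\varepsilon\varphi$, with $\varphi\neq0$ fixed and compactly supported. The enclosed volume is of order $\varepsilon$. The mass changes by $O(\varepsilon^2)$, since the cone is stationary.
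\end{proof}

\begin{remark}
Slicing by the Euclidean factor shows that, for the same $(m,p)$, the products $C_{m,p}\times\R^k$ minimise modulo $p$ for every $k\geq0$.
\end{remark}

\begin{remark}
Modulo three, every nonzero multiplicity has norm one. If $\Phi$ is a Lipschitz map equal to the identity outside a compact subset of $B_R\setminus P$, then
\[
 \mathcal H^3(C_{1,3}\cap B_R)\leq\M(\Phi_\#\mathbf C_R)
 \leq\mathcal H^3\bigl(\Phi(C_{1,3}\cap B_R)\bigr).
\]
Thus $C_{1,3}$ also minimises as a soap film with fixed boundary $P$. Its sheets are curved, and its triple junction meets the boundary in a single point. By contrast, the soap-film cones containing a boundary line in $\R^3$, classified by De~Lellis and Glaudo \cite{DG}, are made of flat pieces.
\end{remark}

\section{A boundary singularity with integer coefficients}\label{sec:integer}

White's cone consists of the pairs $(z,w)$ for which $z$ lies on the real line labelled by $w/|w|\in\Sph^1\simeq\R\mathrm P^1$, together with their limits. In this section we make the same construction over $\C$. Write $\R^7=\C^2_z\times\R^3_w$, and let
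\[
 \mathfrak H(z)=|z|^{-2}\bigl(2z_1\overline z_2,\,|z_1|^2-|z_2|^2\bigr)
 \in\Sph^2\subset\C\times\R
\]
be the Hopf map on $\C^2\setminus\{0\}$. For $w\neq0$, let $\ell_w$ be the complex line on which $\mathfrak H=w/|w|$. Set
\[
 \Pi=\C^2\times\{0\},\qquad
 \mathcal K=\Pi\cup\{(z,w):w\neq0,\ z\in\ell_w\}.
\]
The set $\mathcal K\setminus\Pi$ is a complex line bundle over $\R^3\setminus\{0\}$, hence an oriented five-dimensional submanifold. Near $\Pi\setminus\{0\}$, the map $(z,\sigma)\mapsto(z,\sigma\mathfrak H(z))$, $\sigma\geq0$, parametrises $\mathcal K$ as a smooth manifold with boundary. Thus $\partial\bracket{\mathcal K}=\bracket\Pi$ for a suitable orientation. The link of $\mathcal K$ is the disc bundle of the tautological line bundle, which is $\C\mathrm P^2$ with an open ball removed. In particular, the origin is the only singular point.

\begin{theorem}\label{thm:integer}
Let the coefficient group be $\Z$, or $\Z_p$ with $p\geq2$, and put $\mathbf K_R=\bracket{\mathcal K}\mres B_R$. Every compactly supported rectifiable $5$-chain $T$ with $\partial T=\partial\mathbf K_R$ satisfies $\M(T)\geq\M(\mathbf K_R)$.
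\end{theorem}

Earlier boundary singularities of minimising integral currents include those of \cite{DDHM}, whose tangent cones are made of planes and half-planes, and that of Fleschler \cite{Fleschler}, whose boundary has multiplicity two. Here the boundary has multiplicity one and the link is smooth, connected and not totally geodesic. The proof combines the cylindrical slicing of \cite{GP} with a two-projection inequality of the kind used by Morgan \cite{MorganUn} for unoriented surfaces. Compare also the coarea arguments of Coron and Gulliver \cite{CG} for the energy of the Hopf map.

\begin{proof}
We may assume $\M(T)<\infty$. Let $\pi_1(z,w)=(z,|w|)\in\R^5$ and $\pi_2(z,w)=w\in\R^3$. For a $5$-plane at a point with $w\neq0$, let $J_1$ be the tangential Jacobian of $\pi_1$, and let $J_2$ be the tangential coarea factor of $\pi_2$. The set $\{w=0\}$ is $\mathcal H^5$-null.

Let $\nu_1,\nu_2$ be orthonormal normals to the plane. Denote by $\nu_i'$ their components in $\C^2$, and by $\nu_i''$ their components in the $2$-plane $w^\perp\subset\R^3$. These two subspaces are the kernels of $d\pi_2$ and $d\pi_1$ respectively, and both differentials are orthogonal projections. Hence
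\begin{equation}\label{eq:two-projections}
 J_1+J_2=|\nu_1''\wedge\nu_2''|+|\nu_1'\wedge\nu_2'|
 \leq|\nu_1''||\nu_2''|+|\nu_1'||\nu_2'|\leq1.
\end{equation}
At a point of $\mathcal K$ with $z,w\neq0$, the tangent space is the orthogonal sum of $\ell_w$, of $\R w$, and of the graph of the linear map $|w|\,d\mathfrak H:\ell_w^\perp\to w^\perp$. This map is conformal, with factor $\lambda=2|w|/|z|$. So $J_1=1/(1+\lambda^2)$ and $J_2=\lambda^2/(1+\lambda^2)$, and equality holds in \eqref{eq:two-projections} almost everywhere on $\mathcal K$.

The chain $\pi_{1\#}(T-\mathbf K_R)$ is a compactly supported $5$-cycle in $\R^5$, and so it vanishes. Since $\pi_1$ is injective on $\mathcal K\setminus\{z=0\}$,
\[
 \int J_1\dd\|T\|\geq\M(\pi_{1\#}\mathbf K_R)=\int J_1\dd\|\mathbf K_R\|.
\]
For almost every $w$ with $|w|<R$, the slice $\langle T,\pi_2,w\rangle$ has the same boundary as $\langle\mathbf K_R,\pi_2,w\rangle$. The latter is a flat disc of multiplicity one, which minimises mass by orthogonal projection. The coarea formula therefore gives
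\[
 \int J_2\dd\|T\|\geq\int J_2\dd\|\mathbf K_R\|.
\]
Adding the two inequalities and using \eqref{eq:two-projections} completes the proof.
\end{proof}

\appendix
\numberwithin{equation}{section}

\section{The profile of the subcalibration}\label{app:profile}

We prove Lemma~\ref{lem:profile}. All decimals below denote exact rational numbers.

\smallskip\noindent
\emph{Step 1. Definition for $s\leq s_0$.}
Use the variable $\tau=\tan^2s\in(0,9]$, so that
\[
 q_0^2=\frac{(1+\tau)(9+\tau)}{9\tau}=\frac1\tau+\frac{10}9+\frac\tau9.
\]
Define
\begin{gather*}
 \gamma=\frac{\tau+4}{16(\tau+2)},\qquad Y=1-\gamma\tau,\\
 A=\frac3{2q_0},\qquad b=\frac Y{q_0\sqrt\tau},\qquad
 \eta=\frac{48}{143}(A^2+b^2-1).
\end{gather*}
The two identities in (iii) hold by definition, and
\begin{equation}\label{eq:eta}
 \frac{143}{48}\,\eta q_0^2=\frac94+\frac{Y^2}\tau-q_0^2
 =\frac{41}{36}-2\gamma+\gamma^2\tau-\frac\tau9.
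\end{equation}

\smallskip\noindent
\emph{Step 2. The bounds on $\eta$.}
We have
\[
 0<\frac{14-\tau}{128}\leq\gamma\leq\frac18,
\]
the middle inequality being equivalent to $(\tau-2)^2\geq0$. For $\tau\leq1$, the right-hand side of \eqref{eq:eta} is at least $\frac{41}{36}-\frac14-\frac19>0$. For $1\leq\tau\leq9$ we have $q_0^2\leq\frac{20}9<\frac94$, so it is again positive. Hence $\eta>0$.

In the other direction, \eqref{eq:eta} and the bounds on $\gamma$ give
\[
 \frac{143}{48}\,\eta q_0^2
 \leq\frac{41}{36}-\frac{14-\tau}{64}+\frac\tau{64}-\frac\tau9
 =\frac{265-23\tau}{288}.
\]
Thus
\[
 7\eta q_0^2\leq\frac{1855-161\tau}{858}\leq2.17-0.18\tau.
\]
The last expression is less than $9/4$, so $\eta q_0^2\leq9/28$. It is also less than $q_0^2$, because
\[
 q_0^2-(2.17-0.18\tau)\geq\frac1\tau+0.29\tau-1.06\geq2\sqrt{0.29}-1.06>0.
\]
So $\eta\leq1/7$. This proves (iii), and shows that $A$ and $b$ are bounded on this interval.

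\smallskip\noindent
\emph{Step 3. The divergence for $s\leq s_0$.}
We have $\mathcal Lb=(b\sin s\cos s)'/(\sin s\cos s)$, where $\sin s\cos s=\sqrt\tau/(1+\tau)$ and $d\tau/ds=2\sqrt\tau(1+\tau)$. Hence
\[
 q_0\mathcal Lb=2q_0(1+\tau)^2\frac d{d\tau}\frac Y{(1+\tau)q_0}
 =2(1+\tau)Y_\tau+Y\Bigl(\frac1\tau-2-\frac{1+\tau}{9+\tau}\Bigr).
\]
Put $G=q_0(3A+\mathcal Lb)-q_0^2(A^2+b^2)$. Using $\gamma_\tau=-1/(8(\tau+2)^2)$, we obtain
\begin{align*}
 G&=\frac14-\gamma-\gamma^2\tau+\frac{\tau(1+\tau)}{4(\tau+2)^2}
 -\frac{(1+\tau)Y}{9+\tau}\\
 &=\frac{-\tau^3+104\tau^2+208\tau+128}{256(\tau+2)^2}
 -\frac{(1+\tau)(32+12\tau-\tau^2)}{16(\tau+2)(\tau+9)}\\
 &=\frac{15\tau^4-49\tau^3+88\tau^2+80\tau+128}{256(\tau+2)^2(\tau+9)}\\
 &=\frac1{128}+\frac{\tau^2(15\tau^2-51\tau+62)+56}{256(\tau+2)^2(\tau+9)}.
\end{align*}
The quadratic $15\tau^2-51\tau+62$ has negative discriminant, so $G\geq1/128$. By (iii),
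\[
 q_0D=G-\frac{\eta q_0^2}{48}\geq\frac1{128}-\frac3{448}=\frac1{896}.
\]
Since $G$ is bounded and $q_0\geq1$, the function $D$ is bounded on this interval.

\smallskip\noindent
\emph{Step 4. The interval $s>s_0$.}
At $\tau=9$, the function $b$ above takes the value
\[
 b_0=\frac{59}{176\sqrt{20}}\in(0.0749,\,0.075).
\]
Put $\kappa=1.2-9b_0\in(0.52,\,0.53)$. In the variable $u=\cot s\in(0,1/3)$, define
\[
 \eta=0,\qquad A=0.94+0.15u,\qquad b=-\frac13+1.4u-\kappa u^2.
\]
Then $b=b_0$ at $u=1/3$, which proves (i).

The function $b$ increases with $u$, and $u-\frac13\leq b<0.1$. Where $b\geq0$, we have $A^2+b^2\leq0.99^2+0.1^2<1$. Where $b<0$, we have $A^2+b^2\leq A^2+(\frac13-u)^2$. This bound is convex in $u$, and its endpoint values $0.94^2+\frac19$ and $0.99^2$ are less than one. This proves (iv).

Finally,
\[
 \mathcal Lb=-(1+u^2)b_u+\Bigl(u-\frac1u\Bigr)b
 =\frac1{3u}-\frac u3-2.8+\kappa(3u+u^3),
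\]
while
\[
 \frac1{3u}\leq q_0=\frac{\sqrt{(1+u^2)(1+9u^2)}}{3u}\leq\frac1{3u}+\frac{5u}3.
\]
Thus $D=3A+\mathcal Lb-q_0$ is bounded, and
\[
 D\geq0.02+(0.45+3\kappa-2)u\geq0.02.
\]
As $q_0\geq1$, this completes the proof of (ii) and of the lemma.\qed

\section{Instability for large boundary multiplicity}\label{app:unstable}

\begin{proposition}\label{prop:unstable}
If $p/m<8/5$, then a smooth deformation compactly supported in $\R^4\setminus P$ decreases the mass of $\mathbf C$ to second order. In particular, $C_{m,p}$ is not locally mass-minimising modulo $p$.
\end{proposition}

\begin{proof}
Put $k=p/m$. If $k>1$, take $j=1$. If $k<1$, take an integer $j$ with $1/2\leq jk\leq3/2$. In both cases $\mu=jk$ satisfies
\begin{equation}\label{eq:frequency}
 \mu(2-\mu)>\tfrac14\max\{1,k^2\}.
\end{equation}
Moreover $\mu\neq1$, since $p$ does not divide $m$. Let $\chi=\chi(\rho,\sigma)$ define a smooth function with compact support in $B_R\setminus P$, and consider
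\[
 \Phi_\varepsilon(z,w)=(z+\varepsilon\chi e^{ij\beta},w).
\]
Parametrise the cone by $(\rho e^{it},\sigma e^{ikt})$, with $t\in\R/2\pi m\Z$, and put $\psi=(\mu-1)t$. Summing the squares of the $3\times3$ minors, we find that the Jacobian $J$ of the deformed parametrisation satisfies
\begin{align*}
 J^2={}&k^2\sigma^2\bigl[(1+\varepsilon\chi_\rho\cos\psi)^2
 +\varepsilon^2|\nabla\chi|^2\sin^2\psi\bigr]\\
 &+\bigl[\rho+\varepsilon(\rho\chi_\rho+\mu\chi)\cos\psi
 +\varepsilon^2\mu\chi\chi_\rho\bigr]^2.
\end{align*}
Let $h=(\rho^2+k^2\sigma^2)^{1/2}$. The coefficient of $\varepsilon$ in $J$ has mean zero in $t$, and the coefficient of $\varepsilon^2$ is
\[
 \frac{k^2\sigma^2}{2h}\Bigl(|\nabla\chi|^2\sin^2\psi
 +\frac{\mu^2\chi^2}{h^2}\cos^2\psi\Bigr)+\frac{\mu\rho}{2h}(\chi^2)_\rho.
\]
Integrating the last term by parts, with $(\rho/h)_\rho=k^2\sigma^2/h^3$, gives
\[
 \M(\Phi_{\varepsilon\#}\mathbf C_R)-\M(\mathbf C_R)
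 =\frac{\pi m\varepsilon^2}2\iint\frac{k^2\sigma^2}h
 \Bigl(|\nabla\chi|^2-\frac{\mu(2-\mu)}{h^2}\chi^2\Bigr)\dd\rho\dd\sigma
 +O(\varepsilon^3).
\]
Because of the weight $\sigma^2$, cutting off a smooth function in $\{\sigma<\delta\}$ changes this integral by $O(\delta)$. It therefore suffices to make the integral negative for some $\chi=\varphi(r)$ with $\varphi\in C_c^\infty(0,R)$. Since $h^2\leq\max\{1,k^2\}r^2$, the integral is then at most a positive multiple of
\[
 \int_0^R\Bigl(r^2\varphi'^2-\frac{\mu(2-\mu)}{\max\{1,k^2\}}\,\varphi^2\Bigr)\dd r.
\]
The constant in Hardy's inequality $\int r^2\varphi'^2\geq\frac14\int\varphi^2$ is optimal. By \eqref{eq:frequency}, the last integral is negative for a suitable $\varphi$.
\end{proof}

\end{document}
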